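\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\Fr}{F_{\mathrm{ret}}}
\newcommand{\ph}{\widehat{p}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\prf}{\noindent\textit{Proof: }}
\def\prfe{\hspace*{\fill} $\Box$\par\smallskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{Non-uniqueness of\\ isolated collisionless plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relativistic Vlasov-Maxwell system with retarded fields models a plasma which receives no radiation from outside. For small data, the particle distributions at one instant are known to single out one solution. It is shown that this is false for large data. Whenever charges of both signs are present, there are smooth, compactly supported, spherically symmetric data which belong both to a symmetric solution and to a continuum of non-symmetric solutions with larger initial Bondi mass. All these solutions are classical, global and free of incoming radiation. Existence and local uniqueness are also proved for nearly neutral data of any size, outside a discrete set of resonant amplitudes.
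\end{abstract}

\section{Introduction and main results}

Consider a collisionless plasma made of $N$ species of particles, with charges $q_\alpha$, masses $m_\alpha>0$ and distribution functions $f_\alpha(t,x,p)\geq0$. We set the speed of light equal to one, let $p$ denote the momentum per unit rest mass, and write
\[
\gamma=\sqrt{1+|p|^2},\quad \ph=p/\gamma,\quad \kappa_\alpha=q_\alpha/m_\alpha,\quad r=|x|,\quad k=x/r .
\]
To exclude radiation coming from outside, one lets the particles interact through their retarded field $\Fr=(E,B)$ only. The result is the \textit{retarded} relativistic Vlasov-Maxwell system of Calogero \cite{C}:
\begin{equation}\label{vlasov}
\partial_tf_\alpha+\ph\cdot\partial_xf_\alpha+\kappa_\alpha(E+\ph\wedge B)\cdot\partial_pf_\alpha=0,
\end{equation}
\begin{equation}\label{sources}
(\rho,j)=\sum_\alpha q_\alpha\int(1,\ph)f_\alpha\,dp,
\end{equation}
\begin{equation}\label{field}
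\Fr(t,x)=\int\big(-\partial_x\rho-\partial_tj,\ \partial_x\wedge j\big)(t-|x-y|,y)\,\frac{dy}{|x-y|}.
\end{equation}
The field (\ref{field}) solves the Maxwell equations. It depends on the whole past of the plasma and has no data of its own. The only datum is $\fin=(f_\alpha(0))_\alpha$, which will always have compact support.

We call a global solution \textit{isolated} if $f_\alpha\in C^2$, $\Fr\in C^1$ and, for some constant $C$,
\begin{itemize}
\item[(i)] $|p|\leq C$ on the support of each $f_\alpha$,
\item[(ii)] $|\Fr(t,x)|\leq C(1+|t|+|x|)^{-1}(1+|t-|x||)^{-1}$,
\item[(iii)] $\sum_\alpha\int f_\alpha\,dp\leq C(1+|t|+|x|)^{-3}$.
\end{itemize}
By (ii), no energy enters through past null infinity. Calogero proved that every small datum has such a solution, and that it is unique among solutions with small field \cite{C,C2}. In \cite{C2} he also showed, by arguments which do not use smallness, that an isolated solution has a radiation field $E^{\mathrm{rad}}(u,k)=\lim_{r\to\infty}rE(u+r,rk)$ and that its \textit{Bondi mass} satisfies
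\[
\mathcal{M}^\vee(u)=\int[e-\mathfrak{p}\cdot k](u+|x|,x)\,dx,\qquad
\frac{d\mathcal{M}^\vee}{du}=-\frac1{4\pi}\int_{S^2}|E^{\mathrm{rad}}|^2\,dk .
\]
Here the densities of energy and momentum are
\[
e=\frac{|\Fr|^2}{8\pi}+\sum_\alpha m_\alpha\int\gamma f_\alpha\,dp,\qquad
\mathfrak{p}=\frac{E\wedge B}{4\pi}+\sum_\alpha m_\alpha\int pf_\alpha\,dp .
\]

This theory rests on the expectation that the absence of incoming radiation removes the degrees of freedom of the field, so that the state of the matter determines the solution, and in particular its mass. We decide whether this remains true for large data. The answer is negative.

Let $B_R$ be the ball of radius $R\geq1$ about the origin of $\R^6$. A \textit{neutral datum} is a family $g=(g_\alpha)$ of non-negative functions in $C_0^\infty(\R^6)$ with $\sum_\alpha q_\alpha g_\alpha=0$. Its multiples $\lambda g$ stream freely and generate no field. \textit{Spherical symmetry} means invariance under $O(3)$. In the first theorem, $\|\chi\Fr\|_X$ is a weighted Sobolev norm of the field near the plasma, defined in section 2.

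\begin{Theorem}\label{existence}
Let $g$ be a neutral datum supported in $B_R$. There is a set $\Sigma\subset(0,\infty)$, with finitely many points in each bounded interval, such that for every positive $\lambda\notin\Sigma$ there are $\varepsilon,s>0$ with the following property. Each non-negative $\fin\in C^4$ supported in $B_R$ with $\|\fin-\lambda g\|_{C^4}\leq\varepsilon$ is the datum of exactly one isolated solution with $\|\chi\Fr\|_X\leq s$.
\end{Theorem}

The main result of the paper is that resonant amplitudes do occur, and that uniqueness breaks down near them.

\begin{Theorem}\label{nonuniqueness}
Assume that the $q_\alpha$ include a positive and a negative charge. Then there is a spherically symmetric neutral datum $g$, supported in some $B_R$, such that for every $\eta>0$ there is $\varepsilon>0$ with the following property. Let $g'\in C^4$ be non-negative, spherically symmetric and supported in $B_R$, with $\|g'\|_{C^4}\leq\varepsilon$ (for instance $g'=0$). Then for some $\lambda$ with $|\lambda-1|<\eta$, the function $\fin=\lambda g+g'$ is the datum of
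\begin{itemize}
\item[(a)] a spherically symmetric isolated solution, which does not radiate and has constant Bondi mass $\mathcal{M}_0$;
\item[(b)] a continuum of isolated solutions which are not spherically symmetric and satisfy $\lim_{u\to-\infty}\mathcal{M}^\vee(u)>\mathcal{M}_0$.
\end{itemize}
\end{Theorem}

Some comments are in order. For $g'=0$, the plasma carries neither charge nor current at $t=0$, and solution (a) has no field at all. In the solutions (b), the same matter state is accompanied by a non-zero field which the plasma itself has emitted. The freedom to choose $g'$ shows that exact neutrality is not the cause. The masses and charges are arbitrary, so the result covers electron-proton plasmas. Moreover, the system is invariant under
\[
f_\alpha\mapsto a^2f_\alpha(at,ax,p),\qquad \Fr\mapsto a\Fr(at,ax),\qquad a>0 .
\]
Letting $a\to0$, we see that the smallness threshold in \cite{C,C2} must depend on the size of the support. Letting $a\to\infty$, we obtain counterexamples of arbitrarily small energy.

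Let us compare with earlier work. Theorem \ref{existence} is the counterpart, for the retarded system, of the theorem of Glassey and Schaeffer on nearly neutral Cauchy data \cite{GSh}, which has no exceptional amplitudes. The Cauchy problem for one species has recently been solved for large data \cite{O}. In the Cauchy problem, however, the field is part of the data and incoming radiation is not excluded. Solutions can also be prescribed by data on a past cone or hyperboloid \cite{C3,C4}, or at infinite time \cite{Bi}. The formulation considered here is the one used in post-Newtonian theory \cite{BKRR,Ba}. For point charges, the question whether instantaneous data determine a retarded solution was studied by Driver \cite{D}, who proved uniqueness in a collinear case and explained why it is doubtful in general. We know of no earlier counterexample for a plasma.

The proofs are organized as follows. Section 2 shows that the map from a given field to the retarded field of the particles moving in it is compact. Section 3 computes its derivative on magnetic dipole fields. The mechanism of non-uniqueness appears in section 4. A shell of plasma carries a current proportional to the change of the magnetic flux through it. For two ultrarelativistic imploding shells, the delayed exchange of flux leads to a differential equation with proportional delay, whose solution changes sign. As a result, currents which were present in the past can vanish on both shells exactly at $t=0$. Section 5 turns this resonance into nonlinear solutions, by Krasnosel'skii's degree argument \cite{Kr} in a suitable symmetry class.

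Three questions are not settled here: existence for arbitrary data, uniqueness for a single species, and how much of the excess mass in (b) is eventually radiated.

\section{The retarded field as a compact map}

This section contains the nonlinear estimates and the proof of theorem \ref{existence}. Fix a neutral datum $g$ supported in $B_R$ and put
\[
a=\frac{R+1}{\sqrt{1+(R+1)^2}},\quad \jt=\frac Ra+|t|,\quad\Omega=\{|x|\leq a\jt\},\quad\delta=\frac1{40}.
\]
Choose $b\in(a,1)$. Let $\chi$ be a smooth function of $|x|/\jt$ which equals one on $\Omega$ and vanishes for $|x|\geq b\jt$. Using rotation invariant Sobolev norms, we define
\[
\|F(t)\|_n=\|F(t,\jt\,\cdot\,)\|_{H^n(\R^3)},\qquad \|F\|_{X_n}=\sup_t\,\jt^{2-\delta}\|F(t)\|_n .
\]
Let $X_n$ be the Banach space of fields $F=(E,B)\in C(\R;H^n)$ with finite norm, and let $X=X_4$. The Maxwell equations are not imposed on these fields. We write $\KK=E+\ph\wedge B$.

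A pair $(F,\fin)$ is \textit{admissible} if $\|F\|_X\leq\varepsilon_0$ and $\fin$, of either sign, is supported in $B_R$ with $\|\fin\|_{C^4}\leq\Lambda$. Here $\Lambda$ is an arbitrary fixed number, on which constants may depend. Since $|F|\leq C\varepsilon_0\jt^{-2+\delta}$, we can fix $\varepsilon_0$ so that the solution $f$ of (\ref{vlasov}) with field $F$ and datum $\fin$ is supported in $\Omega\times\{|p|\leq R+1\}$. We set
\[
\NN(F,\fin)=\chi\Fr,
\]
where $\Fr$ is the retarded field generated by $f$. The map $\NN$ is linear in $\fin$, and $\NN(0,g)=0$. Since $\chi=1$ on $\Omega$, a fixed point of $\NN(\cdot,\fin)$ gives a solution of (\ref{vlasov})--(\ref{field}). Conversely, a solution with $\|\chi\Fr\|_X\leq\varepsilon_0$ gives a fixed point.

\begin{Lemma}\label{current}
Let $(F,\fin)$ and $(F',f'^{\,\mathrm{in}})$ be admissible. Assume that $n=3$, or that $n=4$ and the second pair is of the form $(0,\lambda g)$. Put
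\[
\eta=\|F-F'\|_{X_n}+\|\fin-f'^{\,\mathrm{in}}\|_{C^4},\qquad J=(\rho-\rho',j-j'),
\]
and $S=t\partial_t+x\cdot\partial_x$. Then $\|(f-f')(t)\|_{H^n(\R^6)}\leq C_T\eta$ for $|t|\leq T$, and
\begin{equation}\label{Jdecay}
\|J(t)\|_{n-1}+\|SJ(t)\|_{n-1}\leq C\eta\jt^{-3}\qquad\mbox{for }|t|\geq1 .
\end{equation}
This estimate also holds for the contribution of each species separately.
\end{Lemma}

\prf We consider one species and $t\geq1$. The case $t\leq-1$ is symmetric. For bounded $t$, the energy estimate below is carried out in the variables $(x,p)$, without weights; this gives the first assertion and the initial values at $t=1$.

We use a variant of the self-similar variables familiar from scattering theory for Vlasov equations. With $v=\ph$, let
\[
y=x/t,\qquad \zeta=t^{-2\delta}(x-tv),\qquad\mbox{so that }v=y-t^{2\delta-1}\zeta .
\]
The acceleration of a particle is $\mathfrak a=M(v)F(t,ty)$, where the matrix $M$ is smooth and may be cut off outside $|v|\leq a$. Since $|\mathfrak a|\leq Ct^{-2+\delta}$, we have $|x-tv|\leq Ct^\delta$ on the support of $f$. Thus $y$ and $\zeta$ remain bounded there. The density $G$ of the measure $f\,dx\,dp$ with respect to $dy\,d\zeta$ solves
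\begin{equation}\label{Geq}
\partial_tG-t^{2\delta-2}\zeta\cdot\partial_yG-\frac{2\delta}t\,\partial_\zeta\cdot(\zeta G)-\partial_\zeta\cdot(t^{1-2\delta}\mathfrak a\,G)=0 .
\end{equation}
Derivatives in $\zeta$ do not fall on $F$. Hence the derivatives of $t^{1-2\delta}\mathfrak a$ are $O(t^{-1-\delta})$ in $L^\infty$ if they are of order at most two in $y$, and in $L^2_yL^\infty_\zeta$ if they are of order at most four in $y$. The derivatives of $G$ of order at most $n-2$ are bounded in $L^\infty_yL^2_\zeta$ by $\|G\|_{H^n}$. The third term of (\ref{Geq}) produces the growth rate $2\delta(m+3/2)/t$ for the $L^2$ norm of a derivative of order $m$ in $\zeta$. Therefore, if (\ref{Geq}) holds with a right hand side $Z$ and the supports remain bounded,
\begin{equation}\label{energy}
\frac d{dt}\|G\|_{H^n}\leq\Big(\frac{12\delta}t+Ct^{-1-\delta}\Big)\|G\|_{H^n}+\|Z\|_{H^n},\qquad n=3,4 .
\end{equation}
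In particular $\|G\|_{H^4}\leq Ct^{12\delta}$. For a free solution with smooth datum, the same computation gives $\|G\|_{H^5}\leq Ct^{13\delta}$. So $\|G'\|_{H^{n+1}}\leq Ct^{13\delta}$ in both cases of the lemma.

The difference $G-G'$ solves (\ref{Geq}) with $Z=\partial_\zeta\cdot(t^{1-2\delta}(\mathfrak a-\mathfrak a')G')$, and $\|Z\|_{H^n}\leq C\eta t^{-1+12\delta}$. By (\ref{energy}), $\|G-G'\|_{H^n}\leq C\eta t^{13\delta}$. Up to the factor $q_\alpha$, we have $t^3J(t,ty)=\int(1,v)(G-G')\,d\zeta$. Equation (\ref{Geq}) gives
\[
\partial_t[t^3J(t,ty)]=\int(0,\mathfrak aG-\mathfrak a'G')\,d\zeta+t^{2\delta-2}\sum_i\partial_{y_i}\int\zeta_i\,(1,v)(G-G')\,d\zeta .
\]
The norm of the right hand side in $H^{n-1}_y$ is at most $C\eta t^{-2+15\delta}\leq C\eta t^{-3/2}$. Integration in time bounds $J$. Since $(SJ)(t,ty)=t\partial_t[J(t,ty)]$, the bound on $SJ$ follows too. \prfe

We need the averaging lemma of DiPerna and Lions \cite{DL}, in the form of \cite[Lemma 1]{R}. If $h,h_0,h_1\in L^2(\R\times\R^3\times\{|p|<P\})$ satisfy $(\partial_t+\ph\cdot\partial_x)h=h_0+\partial_p\cdot h_1$, and $\psi\in C_0^\infty(\{|p|<P\})$, then the norm of $\int\psi h\,dp$ in $H^{1/4}(\R\times\R^3)$ is bounded by a constant times the sum of the three $L^2$ norms.

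\begin{Lemma}\label{compact}
In each of the two cases of lemma \ref{current}, the quotients
\[
\eta^{-1}\big(\NN(F,\fin)-\NN(F',f'^{\,\mathrm{in}})\big)
\]
form a relatively compact subset of $X_n$. Moreover, a fixed point of $\NN(\cdot,\fin)$ with $\fin\geq0$ gives an isolated solution.
\end{Lemma}

\prf Let $U$ be the retarded solution of $(\partial_t^2-\Delta)U=4\pi J$. The difference $\widetilde F$ of the two retarded fields consists of first derivatives of $U$.

Consider first $|t|\leq T$. The past cones of the points of $\mathrm{supp}\,\chi$ with $|t|\leq T$ meet $\Omega$ in a bounded set, so we may cut off $J$ in time. For each species,
\[
(\partial_t+\ph\cdot\partial_x)(f-f')=-\kappa_\alpha\,\partial_p\cdot(\KK f-\KK'f').
\]
By lemma \ref{current}, the $x$-derivatives of order at most $n$ of $f-f'$ and of $\KK f-\KK'f'$ are $O(\eta)$ in $L^2$. The averaging lemma shows that $J=O(\eta)$ in $L^2_tH^{n+1/4}_x$. By the energy inequality for the wave equation, $\chi\widetilde F=O(\eta)$ in $C([-T,T];H^{n+1/4})$. By the Maxwell equations, its time derivative is $O(\eta)$ in $H^{n-1}$. Hence the quotients are relatively compact in $C([-T,T];H^n)$.

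It remains to show that
\begin{equation}\label{Fdecay}
\|\chi\widetilde F(t)\|_n\leq C\eta\jt^{-2}
\end{equation}
for large $|t|$, since this is stronger by the factor $\jt^{-\delta}$ than the decay required in $X_n$. We use the fact that control of a timelike derivative makes the wave equation elliptic, an idea which goes back to \cite{KS}. Replace $J$ and $U$ by $T^3J(Tt,Tx)$ and $TU(Tt,Tx)$, with $T$ large. We must estimate $U$ at $t=\pm1$ in a ball $|x|<b'$, where $b<b'<1$. The past cones of these points meet the support of $J$ only at times $t'$ with $\pm t'\in[C^{-1},C]$, so we may again cut off $J$ in time. By (\ref{Jdecay}), $J$ and $SJ$ are then $O(\eta)$ in $L^\infty_tH^{n-1}_x$. We have $(\partial_t^2-\Delta)SU=4\pi(S+2)J$. The energy inequality shows that $U$, $SU$ and their first derivatives are locally $O(\eta)$ in $H^{n-1}_x$. Using $t\partial_tU=SU-x\cdot\partial_xU$ twice, we get at $t=\pm1$
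\[
\sum_{i,j}(\delta_{ij}-x_ix_j)\,\partial_{x_i}\partial_{x_j}U=O(\eta)\qquad\mbox{in }H^{n-1}(|x|<b').
\]
This operator is uniformly elliptic. In every smaller ball we thus have $U=O(\eta)$ in $H^{n+1}$, and then $\partial_tU=O(\eta)$ in $H^n$. Undoing the rescaling gives (\ref{Fdecay}).

For the last assertion, take $n=4$ and the second pair equal to $(0,0)$. The energy inequality and the Maxwell equations give $\Fr\in C(\R;H^4_{\mathrm{loc}})\cap C^1(\R;H^3_{\mathrm{loc}})$. Hence $\Fr\in C^1$ and $f\in C^2$. Property (i) is already known. Lemma \ref{current} and the Sobolev inequality give (iii), as well as $|\partial_{t,x}J|\leq C\jt^{-4}$. Property (ii) now follows from (\ref{field}) and the following estimate of \cite[section 3]{C}:
\[
\int\frac{(1+|t-|x-y||+|y|)^{-4}}{|x-y|}\,dy\leq\frac C{(1+|t|+|x|)(1+|t-|x||)} .
\]
\prfe

It follows that $\NN$ is a compact map into $X$, and that it is continuous: the case $n=3$ gives continuity into $X_3$, which compactness upgrades to $X$. By linearity in the datum we also have
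\begin{equation}\label{datum}
\|\NN(F,g')\|_X\leq C\|g'\|_{C^4}.
\end{equation}

Next we linearize. Let $f^0_\alpha=g_\alpha(x-t\ph,p)$. Given $F$, solve
\begin{equation}\label{linear}
(\partial_t+\ph\cdot\partial_x)h_\alpha=-\kappa_\alpha\,\KK\cdot\partial_pf^0_\alpha,\qquad h_\alpha(0)=0 .
\end{equation}
Let $KF$ be $\chi$ times the retarded field generated by $h=(h_\alpha)$. Equation (\ref{linear}) is the equation for $f-f'$ with free transport on the left, so the two proofs above apply to it. Hence $K$ is a compact linear operator on both $X_3$ and $X$. For $F\in X$, the field generated by $h$ satisfies (ii).

\begin{Lemma}\label{derivative}
As $F,F'\to0$ in $X$ and $\fin\to\lambda g$ in $C^4$,
\begin{align*}
\|\NN(F,g)-KF\|_X&=o(\|F\|_X),\\
\|\NN(F,\fin)-\NN(F',\fin)-\lambda K(F-F')\|_{X_3}&=o(\|F-F'\|_{X_3}).
\end{align*}
\end{Lemma}

\prf The corresponding quotients lie in relatively compact sets, so it is enough to show that they tend to zero as distributions. Let $h$ solve (\ref{linear}) for the field $F-F'$. Then $f-f'-\lambda h$ vanishes at $t=0$ and solves the free transport equation with right hand side
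\[
-\kappa_\alpha\,\KK\cdot\partial_p(f-f')-\kappa_\alpha(\KK-\KK')\cdot\partial_p(f'-\lambda f^0).
\]
By lemma \ref{current}, this is $o(\|F-F'\|_{X_3})$ in $L^2$ on bounded time intervals. This proves the second statement. The first is obtained by taking $F'=0$ and $\fin=g$. \prfe

We shall also use uniqueness for the ordinary Cauchy problem, in the following form.
\begin{itemize}
\item[($*$)] Two isolated solutions with the same $f(0)$ and $\Fr(0)$ coincide. If $F\in X$ is an eigenvector of $K$ with a real non-zero eigenvalue, the field generated by $h$ does not vanish identically at $t=0$.
\end{itemize}
Both statements follow from Gronwall's inequality for the sum of the squared $L^2$ norms of the differences of the fields and of the distributions, respectively of $h$ and its field. Indeed the momentum supports are bounded, $\partial_pf$ is bounded on finite time intervals, and by (ii) there are no boundary terms at spatial infinity.

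Let $T$ be an operator on a real Banach space which is the sum of a compact operator and an operator of norm less than one. If $1$ is not an eigenvalue, we define the \textit{index} $i(T)=(-1)^m$, where $m$ is the sum of the algebraic multiplicities of the real eigenvalues larger than one. The index is constant along norm continuous paths of such operators, because finite systems of eigenvalues vary continuously \cite{Ka} and non-real eigenvalues come in conjugate pairs. For $T$ of finite rank it is the sign of $\det(I-T)$. For $T$ compact it is the Leray-Schauder degree of $I-T$ on a ball about the origin \cite{De}.

The group $O(3)$ acts isometrically on $X$, with $E$ a polar and $B$ an axial vector. For a closed subgroup $\Gamma$, let $X^\Gamma$ denote the space of $\Gamma$-invariant fields.

\begin{Lemma}\label{degree}
Let $g$ be $\Gamma$-invariant. Let $\mathcal I\subset(0,\infty)$ be a compact set such that $I-\lambda K$ is injective on $X^\Gamma$ for all $\lambda\in\mathcal I$. For every small $s>0$ there is $\varepsilon>0$ such that the following holds. If $\lambda\in\mathcal I$ and $g'$ is $\Gamma$-invariant and supported in $B_R$, with $\|g'\|_{C^4}\leq\varepsilon$, then the degree of $I-\NN(\cdot,\lambda g+g')$ on the ball of radius $s$ in $X^\Gamma$ is defined and equals $i(\lambda K|_{X^\Gamma})$.
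\end{Lemma}

\prf For $\|F\|_X=s$ we have $\|F-\lambda KF\|_X\geq cs$, uniformly in $\lambda\in\mathcal I$. By (\ref{datum}) and lemma \ref{derivative},
\[
\|\NN(F,\lambda g+g')-\lambda KF\|_X\leq o(s)+C\varepsilon<cs .
\]
So the linear homotopy between the two compact maps has no fixed points on the sphere. \prfe

\noindent\textit{Proof of theorem \ref{existence}: }Let $\Sigma$ be the set of $\lambda>0$ such that $1/\lambda$ is an eigenvalue of the compact operator $K$ on $X_3$. For $\lambda\notin\Sigma$, lemma \ref{degree} with the trivial group gives a fixed point of norm less than $s$, hence an isolated solution. If $F,F'$ are fixed points of norm at most $s$, lemma \ref{derivative} gives
\[
\|F-F'\|_{X_3}\leq C\|(I-\lambda K)(F-F')\|_{X_3}\leq\tfrac12\|F-F'\|_{X_3},
\]
provided $s$ and $\varepsilon$ are small. Thus $F=F'$. \prfe

\section{Magnetic dipole modes}

In this section we compute $K$ on magnetic dipole fields, for a plasma which implodes almost radially. From now on charges of both signs are present. We can then choose $d_\alpha\geq0$ with $\sum q_\alpha d_\alpha=0$ and $\sum q_\alpha\kappa_\alpha d_\alpha=1$, and put $g_\alpha=d_\alpha g_0$. The sources in the definition of $K$ become $\int(1,\ph)h\,dp$, where
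\begin{equation}\label{h}
(\partial_t+\ph\cdot\partial_x)h=-\KK\cdot\partial_pf^0,\qquad h(0)=0,\qquad f^0=g_0(x-t\ph,p).
\end{equation}

A free particle conserves $\gamma$, the angular momentum $L=x\wedge p$, and the time $t_0=t-\gamma\,x\cdot p/|p|^2$ of closest approach to the origin. We label it by $\xi=(t_0,\gamma,|L|)$. Its distance from the origin is
\[
r_\xi(t)=\big(|L|^2/|p|^2+|\ph|^2(t_0-t)^2\big)^{1/2}.
\]
Let $0<\theta_1<\theta_2$, to be chosen in section 4. Put $\gamma_i=\cosh\theta_i$, $c_i=\tanh\theta_i$ and $\xi_i=(1,\gamma_i,0)$. Fix $0<c_-<c_1$ and $c_2<c_+<1$, and let
\[
D=\{(t,r):t\leq0,\ c_-(1-t)\leq r\leq c_+(1-t)\}.
\]
Let $\Xi$ be a compact neighbourhood of $\{\xi_1,\xi_2\}$, so small that the curves $r_\xi$, $\xi\in\Xi$, satisfy $c_-<r_\xi(t)/(1-t)<c_+$ for $t\leq0$ and have speed less than $c_+$. We take
\begin{equation}\label{g0}
g_0=\beta^{-2}\omega(|L|^2/\beta^2)\,\phi(t_0,\gamma).
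\end{equation}
Here $\omega\geq0$ is a smooth non-increasing function on $[0,\infty)$, supported in $[0,1]$, with integral one. The function $\phi\geq0$ is smooth and supported near the two points $(1,\gamma_i)$. The parameter $\beta>0$ is small, so that all labels lie in $\Xi$. Then $g_0\in C_0^\infty(\R^6)$ is spherically symmetric, and $f^0$ is given by the same formula (\ref{g0}). We fix $R$, independent of $\beta$, so large that $\mathrm{supp}\,g_0\subset B_R$ and that $D$, regarded as a subset of space-time, lies in $\Omega$.

Fix a unit vector $\ee$. To a function $\Psi(t,r)$ we associate the field
\[
F_\Psi=(-\partial_tA,\ \partial_x\wedge A),\qquad A=\Psi\,\ee\wedge x/r^2 .
\]
Suppose that $\rho=0$ and $j=\Theta(t,r)\,\ee\wedge x/r^2$. Integrating over angles in the retarded potential, we find that the retarded field is $F_\Psi$ with
\[
\Psi(t,r)=(\mathcal G\Theta)(t,r)=2\pi\iint z(t,r;s,r')\,\Theta(s,r')\,dr'ds,
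\]
where
\begin{equation}\label{z}
z=\frac{r^2+r'^2-(t-s)^2}{2rr'}\quad\mbox{if }|r-r'|\leq t-s\leq r+r',
\end{equation}
and $z=0$ otherwise. Note that $|z|\leq1$. If both points lie in $D$ and $z\neq0$, then $\langle s\rangle$, $\jt$, $r$ and $r'$ are all comparable.

Let $Y_0$ be the space of continuous functions on $D$ with finite norm $\sup\jt^{-3/4}|\Psi|$. Let $Y$ be the space of $C^1$ functions on $D$ for which $\jt^{-1/2}(|\Psi|+\jt|\partial\Psi|)$ tends to zero at infinity, normed by the supremum of this quantity. The embedding $Y\subset Y_0$ is compact, and smooth functions with bounded support are dense in $Y$. For a finite measure $\nu\geq0$ on $\Xi$ we define
\begin{equation}\label{T}
(T_\nu\Psi)(t,r)=\iint z(t,r;s,r_\xi(s))\,\frac{\Psi(0,r_\xi(0))-\Psi(s,r_\xi(s))}{2\gamma\,r_\xi(s)^2}\,ds\,d\nu(\xi).
\end{equation}
The difference in the numerator reflects the conservation of canonical angular momentum.

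\begin{Lemma}\label{response}
For $\Psi\in Y$, the field generated on $D$ by the solution of (\ref{h}) with $F=F_\Psi$ is $F_{\widetilde K\Psi}$, where $\widetilde K=T_{\nu_\beta}+Q_\beta$ and
\[
\|T_{\nu_\beta}\|_{Y_0\to Y}\leq C,\qquad\|Q_\beta\|_{Y\to Y}\leq C\beta^2,
\]
with $C$ independent of $\beta$. The measures $\nu_\beta$ are non-negative and converge weakly, as $\beta\to0$, to the measure $4\pi^2\phi\,dt_0\,d\gamma$ on $\{|L|=0\}$.
\end{Lemma}

\prf Put $L_\ee=L\cdot\ee$. For the field $F_\Psi$ we have $L\cdot B=L_\ee\,\partial_r\Psi/r$. A direct computation then gives
\[
\KK\cdot\partial_p\gamma=-\frac{L_\ee\,\partial_t\Psi}{\gamma r^2},\qquad
\KK\cdot\partial_p(x\cdot p)=\frac{L_\ee\,\partial_r\Psi}{\gamma r},
\]
\[
\KK\cdot\partial_p|L|^2=-2L_\ee\,(\partial_t+(\ph\cdot k)\,\partial_r)\Psi .
\]
The first two identities show that $\KK\cdot\partial_p\gamma$ and $\KK\cdot\partial_pt_0$ are both of the form $L_\ee\,O(|\partial\Psi|/r)$. The last expression is a total derivative along free trajectories. Since $\int_{-\infty}^0\langle s\rangle^{-3/2}ds<\infty$, integration of (\ref{h}) yields, for $t\leq0$,
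\[
h=L_\ee\Big[2\,\frac{\partial f^0}{\partial|L|^2}\big(\Psi(t,r)-\Psi(0,r_\xi(0))\big)+h_1\Big],\qquad|h_1|\leq C\beta^{-2}\|\Psi\|_Y .
\]
Here $h_1$ is continuous, spherically symmetric and supported in $\mathrm{supp}\,f^0$.

Now $L_\ee=p\cdot(\ee\wedge x)$, and the component of $p$ orthogonal to $x$ has length $|L|/r$. Averaging over its direction, we obtain $\rho=0$ and $j=(\Theta_0+\Theta_1)\,\ee\wedge x/r^2$, where
\[
\Theta_0=\int\Big(-|L|^2\frac{\partial f^0}{\partial|L|^2}\Big)\frac{\Psi(0,r_\xi(0))-\Psi(t,r)}\gamma\,dp,\qquad
\Theta_1=\int\frac{|L|^2h_1}{2\gamma}\,dp .
\]
On the support of $f^0(t,x,\cdot)$ we have $|x-t\ph|\leq R$ and $|L|\leq\beta$. This support therefore has volume at most $C\beta^2\jt^{-3}$, and
\[
|\Theta_0|\leq C\jt^{-9/4}\|\Psi\|_{Y_0},\qquad|\Theta_1|\leq C\beta^2\jt^{-3}\|\Psi\|_Y .
\]
If $\Theta$ is continuous, supported in $D$ and bounded by $\jt^{-9/4}$, then
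\[
|\mathcal G\Theta|+\jt|\partial\mathcal G\Theta|\leq C\jt^{-1/4}.
\]
Indeed, differentiation produces integrals of $\Theta$ along null segments of length $O(\jt)$, and an area integral with $|\partial z|\leq C/\jt$. Put $Q_\beta\Psi=\mathcal G\Theta_1$. Let $\nu_\beta$ be the image of the measure $-|L|^2(\partial g_0/\partial|L|^2)\,dx\,dp$ under the map $(x,p)\mapsto\xi$. Since the free flow preserves $dx\,dp$, we have $\mathcal G\Theta_0=T_{\nu_\beta}\Psi$. This proves the two bounds. Finally, the image of $dx\,dp$ is $4\pi^2dt_0\,d\gamma\,d|L|^2$, and $-\int_0^\infty s\,\omega'(s)\,ds=1$. This gives the limit of $\nu_\beta$. \prfe

The operator $K$ commutes with $O(3)$. Hence its generalized eigenspace $\mathcal V_\mu\subset X$ for a real $\mu\neq0$ is a finite-dimensional representation of this group. We put $\mathcal V_\mu=\{0\}$ if $\mu$ is not an eigenvalue.

\begin{Lemma}\label{multiplicity}
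Assume $\|Q_\beta\|<1$ and let $\mu>1$. The number of copies of the axial vector representation in $\mathcal V_\mu$ equals the algebraic multiplicity of $\mu$ for $\widetilde K$ on $Y$.
\end{Lemma}

\prf Consider the equivariant linear maps from the axial vector representation into $X$, and let $X'$ be the set of their values at $\ee$. This is a closed $K$-invariant subspace, and the number in question is $\dim(\mathcal V_\mu\cap X')$. For $F\in X'$, equivariance forces the sources to have the form $\rho=0$, $j=\Theta\,\ee\wedge x/r^2$. So $K$ maps $X'$ into the closed subspace $X''\subset X'$ of fields which agree on $D$ with some $F_\Psi$. In particular $\mathcal V_\mu\cap X'\subset X''$.

Define $\Pi F=\Psi$ for $F\in X''$. Since $B\cdot k=2\Psi\,\ee\cdot k/r^2$, this is well defined, and
\[
|\Psi|+\jt|\partial\Psi|\leq C\jt^\delta\|F\|_X .
\]
Thus $\Pi:X''\to Y$ is bounded. Its range contains the smooth functions with bounded support, so it is dense. By lemma \ref{response}, $\Pi K=\widetilde K\Pi$. Consequently $\Pi$ intertwines the Riesz projections of the two operators at $\mu$. These have finite rank and $\Pi$ has dense range. Therefore $\Pi$ maps $\mathcal V_\mu\cap X'$ onto the generalized eigenspace of $\widetilde K$.

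To see that this map is injective, let $F\in\mathcal V_\mu\cap X'$ with $\Pi F=0$. Then $h$ vanishes for $t\leq0$, and so does $KF$. The elements of $\mathcal V_\mu$ which vanish for $t\leq0$ form a $K$-invariant subspace. By ($*$) it contains no eigenvector, so it is trivial. Hence $KF=0$, and $F=0$. \prfe

\section{Two imploding shells}

We now choose the parameters in (\ref{g0}) so that $i(\widetilde K)=-1$. The sign comes from the following elementary fact about equations with proportional delay, which are studied in general in \cite{KM}.

\begin{Lemma}\label{delay}
Let $y_\pm$ be the continuous solutions on $[0,\infty)$ of
\[
y_\pm(w)=1-\int_0^wy_\pm\mp\int_0^{w/2}y_\pm .
\]
Then $y_->0$, and there is $W>0$ such that $y_+(W/2)=0$ and $y_+(W)<0$.
\end{Lemma}

\prf We have $(e^wy_\pm)'=\mp\frac12e^wy_\pm(w/2)$. This shows that $y_-$ stays positive. Suppose that $y_+$ were positive everywhere. It would then be decreasing, and
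\[
y_+(2)-y_+(4)=\int_2^4y_++\int_1^2y_+>y_+(2),
\]
which is absurd. Let $W/2$ be the first zero of $y_+$. On $(W/2,W)$ the function $e^wy_+$ is strictly decreasing, so $y_+(W)<0$. \prfe

We first study $T_\nu$ on $Y_0$ for general $\nu$. The curves $r_\xi$ have speed less than $c_+<1$. Hence the integral in $s$ in (\ref{T}) extends over an interval whose endpoints are Lipschitz in $(t,r)$ and continuous in $\xi$. It follows that $|T_\nu\Psi|\leq C\jt^{-1/4}$, with local Lipschitz constant at most $C\jt^{-5/4}$, uniformly for bounded $\|\Psi\|_{Y_0}$ and bounded mass of $\nu$. So all these functions lie in one compact subset of $Y_0$. Moreover $T_\nu\Psi$ is continuous in $(\nu,\Psi)$, for weak convergence of $\nu$. The same holds for the two operators in the splitting $T_\nu=T^0_\nu-T^1_\nu$, which correspond to the two terms in the numerator of (\ref{T}).

\begin{Lemma}\label{shells}
There are $\theta_1<\theta_2$ and a positive measure $\nu=\nu_1\delta_{\xi_1}+\nu_2\delta_{\xi_2}$ such that $1$ is not an eigenvalue of $T_\nu$ on $Y_0$ and $i(T_\nu)=-1$.
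\end{Lemma}

\prf The two shells are $r_i(t)=c_i(1-t)$. The operator $I+\sigma T^1_\nu$ is invertible for $0\leq\sigma\leq1$. Indeed, for $\Psi$ in its kernel, the function $m(t)=\sup_{s\leq t,\,r}\langle s\rangle^{-3/4}|\Psi(s,r)|$ satisfies $m(t)\leq C\int_{-\infty}^tm(s)\langle s\rangle^{-2}ds$, and so it vanishes. We write
\[
I-T_\nu=(I+T^1_\nu)(I-P),\qquad P=(I+T^1_\nu)^{-1}T^0_\nu .
\]
The operator $P$ has the form $P\Psi=\sum_l\Psi(0,c_l)\Psi^l$, with two fixed functions $\Psi^1,\Psi^2$. Put $y_i^l(t)=\delta_{il}-\Psi^l(t,r_i(t))$. Then
\[
\det(I-P)=\det\big(y_i^l(0)\big)_{i,l=1,2}.
\]
If this determinant is not zero, the homotopy $(I+\sigma T_\nu^1)(I-P)$ shows that $i(T_\nu)$ is defined and equals its sign. By definition, the $y^l_i$ are the bounded solutions of
\begin{equation}\label{volterra}
y_i^l(t)=\delta_{il}-\sum_j\nu_j\int z(t,r_i(t);s,r_j(s))\,\frac{y_j^l(s)}{2\gamma_jr_j(s)^2}\,ds .
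\end{equation}

With $W$ as in lemma \ref{delay}, we choose
\[
\theta_2=\theta_1+\log2,\qquad\nu_j=2W\sinh^2\theta_j/\gamma_2 .
\]
On the shell $i$ we use the time variable $w=W\gamma_i/(\gamma_2(1-t))$. Let $w'$ be the value of the corresponding variable at the point $(s,r_j(s))$. Then $\nu_j\,ds/(2\gamma_jr_j^2)=dw'$. By (\ref{z}), the kernel is
\[
z_{ij}=\frac{\cosh\theta_i\cosh\theta_j-\cosh\log(w/w')}{\sinh\theta_i\sinh\theta_j}
\quad\mbox{for }\ |\theta_i-\theta_j|\leq\log\frac w{w'}\leq\theta_i+\theta_j,
\]
and zero otherwise. Thus (\ref{volterra}) reads
\[
y_i^l(w)=\delta_{il}-\sum_j\int_0^wz_{ij}\,y_j^l(w')\,dw' .
\]
The time $t=0$ corresponds to $w=W\gamma_1/\gamma_2$ on the first shell and to $w=W$ on the second.

Now let $\theta_1\to\infty$, so that $\gamma_1/\gamma_2\to1/2$. The kernels depend only on $w'/w$ and are bounded by one. They converge almost everywhere to the characteristic function of $\{w'<w\}$ if $i=j$, and to that of $\{w'<w/2\}$ if $i\neq j$. By Gronwall's inequality, the $y^l_i$ converge uniformly on $(0,W]$ to the solutions of
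\[
y_1^l(w)=\delta_{1l}-\int_0^wy_1^l-\int_0^{w/2}y_2^l,\qquad
y_2^l(w)=\delta_{2l}-\int_0^wy_2^l-\int_0^{w/2}y_1^l .
\]
These are $y^1_1=y^2_2=\frac12(y_++y_-)$ and $y^1_2=y^2_1=\frac12(y_+-y_-)$. The determinant therefore converges to
\[
\tfrac12\big[y_+(W/2)\,y_-(W)+y_-(W/2)\,y_+(W)\big],
\]
which is negative by lemma \ref{delay}. It suffices to fix $\theta_1$ large. \prfe

\begin{Lemma}\label{resonance}
The functions in (\ref{g0}) can be chosen so that, for some $\mu>1$, the space $\mathcal V_\mu$ contains an odd number of copies of the axial vector representation.
\end{Lemma}

\prf Let $\nu$ be as in lemma \ref{shells}. In the set of non-negative measures on $\Xi$ of mass less than $2(\nu_1+\nu_2)$, there is a convex, weakly open neighbourhood $\mathcal U$ of $\nu$ such that
\[
\|\Psi\|_{Y_0}\leq C\|(I-T_{\nu'})\Psi\|_{Y_0}\qquad\mbox{for all }\nu'\in\mathcal U .
\]
Otherwise, the compactness and continuity established above would produce a non-zero element of the kernel of $I-T_\nu$. Along segments in $\mathcal U$, the operator $T_{\nu'}$ is norm continuous. Hence $i(T_{\nu'})=-1$ on $\mathcal U$.

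Fix $\phi$ so that $4\pi^2\phi\,dt_0\,d\gamma$ belongs to $\mathcal U$. By lemma \ref{response}, $\nu_\beta\in\mathcal U$ for small $\beta$. The operator $T=T_{\nu_\beta}$ maps $Y_0$ into $Y$. So it is compact on $Y$, and it has the same non-zero eigenvalues and multiplicities on both spaces. Moreover $(I-T)^{-1}=I+T(I-T)^{-1}$ is bounded on $Y$, uniformly in $\beta$. Since $\|Q_\beta\|\leq C\beta^2$, we can fix $\beta$ so small that $\|Q_\beta\|<1$ and $I-T-\sigma Q_\beta$ is invertible on $Y$ for $0\leq\sigma\leq1$. Then $i(\widetilde K)=i(T)=-1$. Hence $\widetilde K$ has a real eigenvalue $\mu>1$ of odd algebraic multiplicity, and lemma \ref{multiplicity} applies. \prfe

\section{Symmetry breaking and Bondi mass}

In this section we prove theorem \ref{nonuniqueness}. Let $g$ and $\mu$ be as in lemma \ref{resonance}. Since $K$ depends linearly on $g$, we may replace $g$ by $g/\mu$ and assume that $\mu=1$. Other multipoles may resonate at the same amplitude, so the dimension of $\mathcal V_1$ need not be odd. We remedy this by passing to a subgroup.

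\begin{Lemma}\label{subgroup}
There is a closed subgroup $\Gamma\subset O(3)$ such that $\dim(\mathcal V_1\cap X^\Gamma)$ is odd.
\end{Lemma}

\prf Decompose the part of $\mathcal V_1$ on which $-I$ acts trivially into irreducible representations $H_\ell$ of $SO(3)$, of dimension $2\ell+1$, with multiplicities $n_\ell$. By lemma \ref{resonance}, $n_1$ is odd. Let $m\geq1$ be the largest index for which $n_m$ is odd.

Let $D_m\subset SO(3)$ be generated by the rotation through $2\pi/m$ about the third axis and the rotation through $\pi$ about the first axis. Let $D_\infty$ be generated by the latter and by all rotations about the third axis. In the basis of spherical harmonics one sees that the $D_\infty$-invariant vectors in $H_\ell$ form a space of dimension one for even $\ell$ and zero for odd $\ell$. For $D_m$ the dimension is larger by $\lfloor\ell/m\rfloor$, since each pair of orders $\pm m,\pm2m,\dots$ contributes one invariant vector. Thus the dimensions of $\mathcal V_1\cap X^\Gamma$ for $\Gamma=D_m\times\{\pm I\}$ and for $\Gamma=D_\infty\times\{\pm I\}$ differ by
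\[
\sum_\ell n_\ell\lfloor\ell/m\rfloor\equiv n_m\equiv1\pmod2 .
\]
One of the two dimensions is therefore odd. \prfe

Given $\eta>0$, choose $0<\lambda_-<1<\lambda_+$ within distance less than $\eta$ of $1$, so that $1$ is the only eigenvalue of $K$ in $[1/\lambda_+,1/\lambda_-]$. By lemma \ref{subgroup},
\begin{equation}\label{jump}
i(\lambda_+K|_{X^\Gamma})=-i(\lambda_-K|_{X^\Gamma}).
\end{equation}
On the other hand, $I-\lambda K$ is injective on $X^{O(3)}$ for all $\lambda>0$. Indeed, for an element of its kernel we have $h(0)=0$. The electric and magnetic fields generated by $h$ are thus rotation invariant and divergence free at $t=0$. Such continuous fields vanish, and ($*$) applies.

We now use lemma \ref{degree} twice, with the same $s$ and $\varepsilon$: for the group $O(3)$ with $\mathcal I=[\lambda_-,\lambda_+]$, and for the group $\Gamma$ with $\mathcal I=\{\lambda_-,\lambda_+\}$. Let $g'$ be as in the theorem. The first application shows that, for every $\lambda\in[\lambda_-,\lambda_+]$, the map $\NN(\cdot,\lambda g+g')$ has a spherically symmetric fixed point of norm less than $s$. The second application and (\ref{jump}) show that the degrees on the ball of radius $s$ in $X^\Gamma$ are different at $\lambda_-$ and at $\lambda_+$. By homotopy invariance, there is $\lambda\in(\lambda_-,\lambda_+)$ for which the same map has a fixed point of norm exactly $s$.

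By lemma \ref{compact}, we obtain two different isolated solutions with the datum $\lambda g+g'$. Let $F_0=(E_0,B_0)$ be the retarded field of the symmetric one and $F_1=(E_1,B_1)$ that of the other. By symmetry, $B_0=0$ and $E_0$ is radial. In particular, the symmetric solution does not radiate.

By ($*$), the difference $F_1(0)-F_0(0)$ is not zero. Both of its components are divergence free, because the two solutions have the same charge density at $t=0$. Hence this difference is not invariant under $SO(3)$. The rotations of the second solution therefore form a connected family with more than one element. All its members are non-symmetric isolated solutions with the same datum, which gives the continuum in (b).

It remains to compare the masses. By (ii), the total energy $\mathcal E=\int e\,dx$ of an isolated solution is finite and constant. The field $E_0(0)$ is the gradient of a Coulomb potential, so it is orthogonal in $L^2$ to the divergence free field $E_1(0)-E_0(0)$. The kinetic energies agree at $t=0$. Thus
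\begin{equation}\label{excess}
\mathcal E_1-\mathcal E_0=\frac1{8\pi}\|F_1(0)-F_0(0)\|_{L^2}^2>0 .
\end{equation}
Finally, we integrate the conservation law $\partial_te+\partial_x\cdot\mathfrak p=0$ over the region $u\leq t\leq u+|x|$, $|x|\leq r$. For large $r$, no particles meet its lateral boundary. Letting $r\to\infty$ we get
\[
\mathcal M^\vee(u)=\mathcal E-\lim_{r\to\infty}\frac1{4\pi}\int_u^{u+r}\int_{|x|=r}(E\wedge B)\cdot k\,dS\,dt .
\]
For the symmetric solution the flux is zero, so its Bondi mass is the constant $\mathcal M_0=\mathcal E_0$. For the other solutions, (ii) bounds the flux by $C\int_{-\infty}^u(1+|u'|)^{-2}du'$, which tends to zero as $u\to-\infty$. By (\ref{excess}),
\[
\lim_{u\to-\infty}\mathcal M^\vee(u)=\mathcal E_1>\mathcal M_0 .
\]
The proof of theorem \ref{nonuniqueness} is complete.

\end{document}
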